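\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dist}{dist}
\DeclareMathOperator{\Diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\EPS}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A Short Proof of the Carleson Perturbation Theorems]{A Short Proof of the Carleson Perturbation Theorems for Elliptic Operators with BMO Antisymmetric Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two perturbation theorems of Dindo\v{s}, Nystr\"om and Ulmer for divergence form elliptic operators with BMO antisymmetric part on bounded chord arc domains. The first says that a Carleson perturbation of the coefficients preserves the $A_\infty$ property of elliptic measure, and the second that a small one preserves the reverse H\"older exponent. Both follow from one integration by parts, in which a convex function of a positive solution for one operator is paired with the Green's function of the other. A logarithm gives the first theorem and a power gives the second. The proof uses no square function estimates, good-$\lambda$ inequalities, sawtooth domains or extrapolation. It also avoids the characterization of $A_\infty$ by Carleson measure estimates for bounded solutions.
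\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L_0=\Div(A_0\nabla\cdot)$ and $L_1=\Div(A_1\nabla\cdot)$ be elliptic operators on a domain $\Omega\subset\R^n$, with elliptic measures $\omega_0$ and $\omega_1$. Write $\sigma$ for surface measure, $\delta(X)=\Dist(X,\partial\Omega)$ and $\EPS=A_1-A_0$. Dahlberg \cite{Dah86} found that regularity passes from $\omega_0$ to $\omega_1$ under a Carleson condition on the measure
\[
\sup_{B(Z,\delta(Z)/2)}|\EPS|^2\,\frac{dZ}{\delta(Z)}.
\]
His work and that of Fefferman, Kenig and Pipher \cite{FKP91} led to a large norm theorem and a small norm theorem:
\begin{itemize}
\item[(L)] a finite Carleson norm preserves the class $A_\infty(d\sigma)$;
\item[(S)] a small Carleson norm preserves a given reverse H\"older class $B_p(d\sigma)$.
\end{itemize}
The theory has since been carried to chord arc domains \cite{MPT13}, to 1-sided chord arc domains \cite{CHM19,CHMT20}, and to domains without Ahlfors regular boundary \cite{AHMT23,FP22}.

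Dindo\v{s}, Nystr\"om and Ulmer \cite{DNU22} proved (L) and (S) for real matrices whose antisymmetric part $A^a$ may be unbounded. Their assumptions are
\begin{equation}\label{eq:class}
\lambda_0|\xi|^2\le A(X)\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2,
\qquad
\sup_{\text{cubes }I\subset\Omega}\ \fint_I|A^a-(A^a)_I|\le\Lambda_0,
\end{equation}
for all $\xi\in\R^n$ and a.e.\ $X\in\Omega$. They also replace the supremum by an average:
\[
\beta_r(Z)=\Big(\fint_{B(Z,\delta(Z)/2)}|\EPS|^r\Big)^{1/r},
\qquad
d\mu'(Z)=\frac{\beta_r(Z)^2}{\delta(Z)}\,dZ .
\]
We reprove their two main theorems. Throughout, $n\ge3$. This is the standing assumption in the elliptic theory of Li and Pipher \cite{LP19}, and it is implicit in \cite{DNU22}, which relies on that theory and on the Green's function bound $G(X,Y)\lesssim|X-Y|^{2-n}$.

\begin{thm}\label{thm:large}
Let $\Omega\subset\R^n$ be a bounded chord arc domain and let $A_0,A_1$ satisfy \eqref{eq:class}. There is $r=r(n,\lambda_0,\Lambda_0)\in(2,\infty)$ with the following property. If $\mu'$ is a Carleson measure and $\omega_0\in A_\infty(d\sigma)$, then $\omega_1\in A_\infty(d\sigma)$. In particular, for such $\mu'$, solvability of the $L^p$ Dirichlet problem for $L_0$ gives solvability of the $L^q$ Dirichlet problem for $L_1$ for some $q\in[p,\infty)$.
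\end{thm}

\begin{thm}\label{thm:small}
Let $\Omega$, $A_0$, $A_1$ and $r$ be as in Theorem \ref{thm:large}, and let $\omega_0\in B_p(d\sigma)$ with $1<p<\infty$. There is $\gamma>0$, depending only on $n,p,[\omega_0]_{B_p},\lambda_0,\Lambda_0$ and the chord arc constants of $\Omega$, such that $\|\mu'\|_{\CO}\le\gamma$ implies $\omega_1\in B_p(d\sigma)$. Equivalently, $L_1$ inherits solvability of the $L^{p'}$ Dirichlet problem from $L_0$.
\end{thm}

There are three established routes to (L). The one taken in \cite{FKP91,MPT13,DNU22} starts with a small norm theorem, obtained from nontangential maximal and square function estimates for the difference of two solutions. It then removes the smallness by means of sawtooth domains. The second route removes the smallness by extrapolation of Carleson measures \cite{HM12,CHM19,AHMT23}, and has recently been applied to drift terms in \cite{AH26}. The third is the shortest we know of. It is due to Cavero, Hofmann, Martell and Toro \cite{CHMT20}; see also Feneuil and Poggi \cite{FP22}. One integrates by parts against the Green's function of $L_0$ to get a Carleson measure estimate for bounded $L_1$-solutions. One then needs a version of the theorem of Kenig, Kirchheim, Pipher and Toro \cite{KKPT16} that such estimates imply $A_\infty$, whose proof builds a solution with large square function from a good cover of a small set. This route loses the exponent, so (S) requires a separate argument.

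Our proof is closest to the third route. The integration by parts there concerns $u^2$, and the new point is that the same computation for $\log u$ gives $A_\infty$ directly. If $u>0$ and $L_1u=0$, then formally $v=\log u$ satisfies
\[
L_0v=-A_1\nabla v\cdot\nabla v-\Div(\EPS\nabla v).
\]
Pair this with a Green's function $g$ of $L_0$. The first term has a sign and is quadratic in $\nabla v$, while the second is linear. The resulting integrand is at most
\[
-\lambda_0\,g|\nabla v|^2+|\EPS||\nabla v||\nabla g|\le\frac{|\EPS|^2|\nabla g|^2}{4\lambda_0\,g}.
\]
The solution has disappeared from the right side, so no smallness is needed. Taking boundary values that are large on a set $E$ then gives
\[
\omega_0^X(E)\le\frac{C}{\log\big(1/\omega_1^X(E)\big)}
\]
for every pole $X$, and (L) follows. With a power in place of the logarithm, the same computation leads to a pointwise comparison between solutions for the two operators, which gives (S). The unbounded antisymmetric parts cause no extra work. The matrix $A_1$ survives only through its quadratic form, and $A_0$ only through $\EPS$.

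Several ingredients have a history. Testing an equation with $1/u$ is Moser's device \cite{Mos61}, and Feneuil \cite{Fen20} used logarithms of Green's functions to study elliptic measure. The logarithmic estimate is analogous to the entropy bound that Girsanov's theorem gives for a change of drift. The absorption in Section \ref{S:small} is in the spirit of Khas'minskii's lemma \cite{Kha59}. Lemma \ref{lem:potential} is a form of the known principle that Carleson conditions transfer between $A_\infty$-related measures (see \cite[Theorem 1.29]{FP22}). It is also an $L^\infty$ relative of the estimates for the Poisson problem in \cite{MoPT22}. We prove it in full.

We take as known only the basic theory of a single operator from \cite{LP19} and classical facts about weights. No result of \cite{DNU22} and no other perturbation theorem is used. The applications in \cite[Section 7]{DNU22} use the two theorems only through their statements, and we do not repeat them.

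Section \ref{S:prelim} lists the background results. In Section \ref{S:large} we state two lemmas and deduce Theorem \ref{thm:large}. The lemmas are proved in Sections \ref{S:convex} and \ref{S:potential}, and Theorem \ref{thm:small} is deduced from them in Section \ref{S:small}.

\section{Preliminaries}\label{S:prelim}

For $Q\in\partial\Omega$ let $\Delta(Q,R)=\partial\Omega\cap B(Q,R)$. A \emph{chord arc domain} satisfies the interior and exterior corkscrew conditions and the Harnack chain condition, and has $\sigma(\Delta(Q,R))\approx R^{n-1}$ for $0<R<\Diam\Omega$. From now on $\Omega$ is a bounded chord arc domain. Unless we say otherwise, constants depend only on $n,\lambda_0,\Lambda_0$ and the chord arc constants. We write $p'=p/(p-1)$, and for $X\in\Omega$ we set
\[
B_X=B(X,\delta(X)/32),\qquad \Delta_X=\partial\Omega\cap B(X,3\delta(X)).
\]
Thus $\sigma(\Delta_X)\approx\delta(X)^{n-1}$. For $c\in\{1,2\}$ the set $\{Y:Z\in cB_Y\}$ lies between $B(Z,\delta(Z)/33)$ and $B(Z,\delta(Z)/15)$. Hence Fubini's theorem gives, for measurable $F\ge0$,
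\begin{equation}\label{eq:fubini}
\int_\Omega\Big(\fint_{cB_Y}F\Big)\,dY\approx\int_\Omega F .
\end{equation}

\subsection{Muckenhoupt and reverse H\"older classes}
A doubling measure $\omega$ on $\partial\Omega$ belongs to $B_p(d\sigma)$ if $d\omega=k\,d\sigma$ and $(\fint_\Delta k^p\,d\sigma)^{1/p}\le C\fint_\Delta k\,d\sigma$ for all surface balls $\Delta$. The least such $C$ is $[\omega]_{B_p}$. These classes decrease as $p$ increases, and $A_\infty(d\sigma)=\bigcup_{p>1}B_p(d\sigma)$.

\begin{prop}[\cite{CF74,ST89}]\label{prop:weights}
Let $\omega$ be a doubling measure on $\partial\Omega$.
\begin{enumerate}
\item[(a)] $\omega\in A_\infty(d\sigma)$ if and only if for every $\eta>0$ there is $\tau>0$ such that $\omega(E)\le\tau\omega(\Delta)$ implies $\sigma(E)\le\eta\sigma(\Delta)$, for all surface balls $\Delta$ and Borel sets $E\subset\Delta$.
\item[(b)] If $\omega\in B_p(d\sigma)$, then $\omega\in B_{\tilde p}(d\sigma)$ for some $\tilde p>p$ depending only on $n$, $p$, $[\omega]_{B_p}$ and the Ahlfors regularity constant.
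\end{enumerate}
\end{prop}

\subsection{Carleson measures}
The Carleson norm of a measure $\nu$ on $\Omega$ is
\[
\|\nu\|_{\CO}=\sup_{Q\in\partial\Omega,\ R>0}\frac{\nu(\Omega\cap B(Q,R))}{\sigma(\Delta(Q,R))}.
\]
We use Carleson's embedding theorem in the form
\begin{equation}\label{eq:embedding}
\int_\Omega\Big(\fint_{\Delta_Y}|k|\,d\sigma\Big)^p d\nu(Y)\lesssim_p\|\nu\|_{\CO}\int_{\partial\Omega}|k|^p\,d\sigma,\qquad 1<p<\infty .
\end{equation}
Indeed, Vitali's covering lemma for the balls $B(Y,3\delta(Y))$ gives the weak $(1,1)$ bound, and one interpolates with the trivial $L^\infty$ bound.

\subsection{Properties of solutions}
In the rest of this section $L=\Div(A\nabla\cdot)$ with $A$ as in \eqref{eq:class}. Everything applies equally to $L^*=\Div(A^T\nabla\cdot)$. By the John--Nirenberg inequality, $A\in L^s_{\rm loc}(\Omega)$ for all $s<\infty$. A solution in an open set is a function $u\in W^{1,2}_{\rm loc}$ with $\int A\nabla u\cdot\nabla\phi=0$ for all smooth $\phi$ compactly supported in that set. Solutions are continuous.

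\begin{prop}[{\cite[Sections 2--4]{LP19}}]\label{prop:solutions}\leavevmode
\begin{enumerate}
\item[(a)] The form $\EE(v,\phi)=\int_\Omega A\nabla v\cdot\nabla\phi$ extends from $C_c^\infty(\Omega)$ to a bounded bilinear form on $W^{1,2}_0(\Omega)$, and $\EE(v,v)\ge\lambda_0\|\nabla v\|_2^2$.
\item[(b)] (Harnack and Caccioppoli inequalities.) If $u\ge0$ is a solution in $4B_Y$, then
\[
\sup_{2B_Y}u\lesssim\inf_{2B_Y}u,\qquad
\Big(\fint_{B_Y}|\nabla u|^2\Big)^{1/2}\lesssim\frac{u(Y)}{\delta(Y)}.
\]
\item[(c)] There is $p_0=p_0(n,\lambda_0,\Lambda_0)\in(2,\infty)$ such that every solution in $4B_Y$ satisfies
\[
\Big(\fint_{B_Y}|\nabla u|^{p_0}\Big)^{1/p_0}\lesssim\Big(\fint_{2B_Y}|\nabla u|^2\Big)^{1/2}.
\]
\item[(d)] (Boundary H\"older estimate.) There is $\alpha>0$ with the following property. If $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ is a solution in $T=\Omega\cap B(Q,R)$ and vanishes on $\Delta(Q,R)$, then $|u(X)|\lesssim(|X-Q|/R)^\alpha\sup_T|u|$ for $X\in T$.
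\end{enumerate}
\end{prop}

Harnack's inequality gives the maximum principle on every open subset of $\Omega$. We now fix the exponent $r$ of the two theorems by
\begin{equation}\label{eq:r}
\frac1r+\frac1{p_0}=\frac12 .
\end{equation}
By (c) and H\"older's inequality, $A\nabla u\in L^2_{\rm loc}$ for every solution $u$. So any compactly supported $W^{1,2}$ function is an admissible test function, and the integral converges absolutely.

\subsection{Elliptic measure and the $L^p$ Dirichlet problem}
For $f\in C(\partial\Omega)$ there is a unique solution $Pf\in C(\overline\Omega)$ with boundary values $f$, and $Pf\in W^{1,2}(\Omega)$ when $f$ is Lipschitz \cite[Section 4]{LP19}. The elliptic measures are the probability measures $\omega^X$ given by
\[
Pf(X)=\int_{\partial\Omega}f\,d\omega^X .
\]
We write $\omega=\omega^{X_0}$, where $X_0$ is a fixed point at which $\delta$ is largest. Let $N[u](Q)=\sup\{|u(X)|:Q\in\Delta_X\}$ be the nontangential maximal function. The $L^q$ Dirichlet problem is \emph{solvable} if $\|N[Pf]\|_{L^q(d\sigma)}\le C\|f\|_{L^q(d\sigma)}$ for all $f\in C(\partial\Omega)$. As usual, the aperture of the cones does not matter.

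The following are the standard consequences of the comparison principle.

\begin{prop}[{\cite[Sections 6--7]{LP19}; see also \cite[Chapter 1]{Ken94}}]\label{prop:measure}\leavevmode
\begin{enumerate}
\item[(a)] The measure $\omega$ is doubling. If $X_\Delta$ is a corkscrew point for a surface ball $\Delta$, then $\omega^{X_\Delta}(E)\approx\omega(E)/\omega(\Delta)$ for Borel sets $E\subset\Delta$.
\item[(b)] For $1<p<\infty$, the $L^{p'}$ Dirichlet problem is solvable if and only if $\omega\in B_p(d\sigma)$. The solvability constant is controlled by $p$ and $[\omega]_{B_p}$.
\end{enumerate}
\end{prop}

\subsection{Properties of the Green's function}

\begin{prop}[{\cite[Sections 5--6]{LP19}}]\label{prop:green}
The operator $L$ has a Green's function $G(X,Y)\ge0$, and $G(Y,X)$ is the Green's function of $L^*$. Moreover:
\begin{enumerate}
\item[(a)] $G(X,Y)\lesssim|X-Y|^{2-n}$, and $G(X,Y)\gtrsim|X-Y|^{2-n}$ if $|X-Y|\le\delta(X)/2$.
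\item[(b)] $G(X,Y)\lesssim\delta(Y)^{2-n}\,\omega^X(\Delta_Y)$ if $|X-Y|\ge\delta(Y)/2$.
\item[(c)] For bounded $F$, the potential $U(X)=\int_\Omega G(X,Y)F(Y)\,dY$ belongs to $W^{1,2}_0(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$. It satisfies $\EE(U,\phi)=\int_\Omega F\phi$ for all $\phi\in W^{1,2}_0(\Omega)$.
\end{enumerate}
\end{prop}

Part (c) is the usual representation of the Lax--Milgram solution of $-LU=F$. It is obtained by pairing that solution with the approximate Green's functions of $L^*$ from which $G$ is constructed. The continuity follows from (a), since $G(\cdot,Y)$ is continuous on $\overline\Omega\setminus\{Y\}$ and vanishes on $\partial\Omega$.

\section{Proof of Theorem \ref{thm:large}}\label{S:large}

A subscript $i\in\{0,1\}$ on $P$, $\omega$, $G$ or $\EE$ refers to the operator $L_i$. Define
\[
V(Y)=\frac1{\delta(Y)^2}\Big(\fint_{B_Y}|\EPS|^r\Big)^{2/r},\qquad
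\GG[F](X)=\int_\Omega G_0(X,Y)F(Y)\,dY,
\]
and
\[
\kappa=\sup_\Omega\GG[V].
\]
Both theorems rest on the next two lemmas. The first contains the integration by parts. The second is the only place where the Carleson condition is used.

\begin{lemma}\label{lem:convex}
Let $\Phi(t)=-\log t$, or $\Phi(t)=t^a$ with $1<a\le2$. Put $\Psi=(\Phi')^2/\Phi''$, so that $\Psi(t)=1$ or $\Psi(t)=a't^a$, respectively. Let $f>0$ be Lipschitz on $\partial\Omega$ and let $u=P_1f$. Then for every $X\in\Omega$,
\[
\fint_{B_X}\Phi(u)\le\fint_{B_X}P_0[\Phi(f)]+C\fint_{B_X}\GG[V\Psi(u)],
\]
with $C$ independent of $\Phi$, $f$ and $X$.
\end{lemma}

\begin{lemma}\label{lem:potential}
If $\omega_0\in B_p(d\sigma)$ for some $1<p<\infty$, then $\kappa\le C\|\mu'\|_{\CO}$, where $C$ may also depend on $p$ and $[\omega_0]_{B_p}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Lemma \ref{lem:potential} gives $\kappa<\infty$. Let $f\ge1$ be Lipschitz and let $X\in\Omega$. By Lemma \ref{lem:convex} with $\Phi=-\log$,
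\begin{equation}\label{eq:log}
\fint_{B_X}P_0[\log f]\le\fint_{B_X}\log P_1f+C\kappa .
\end{equation}
Both $P_0[\log f]$ and $P_1f$ are nonnegative solutions, so Harnack's inequality yields
\[
\int_{\partial\Omega}\log f\,d\omega_0^X\lesssim\log\Big(\int_{\partial\Omega}f\,d\omega_1^X\Big)+1+\kappa .
\]
This extends to $f=1+\tau^{-1}\chi_E$ for any Borel set $E\subset\partial\Omega$ and any $\tau>0$. Indeed, $\chi_E$ is an $(\omega_0^X+\omega_1^X)$-a.e.\ limit of Lipschitz functions with values in $[0,1]$. Therefore
\[
\omega_1^X(E)\le\tau\quad\Longrightarrow\quad\omega_0^X(E)\lesssim\frac{1+\kappa}{\log(1+1/\tau)} .
\]
Now let $E\subset\Delta$ and take $X=X_\Delta$. By Proposition \ref{prop:measure}(a) for both operators, there is $c>0$ such that
\[
\frac{\omega_1(E)}{\omega_1(\Delta)}\le c\tau\quad\Longrightarrow\quad
\frac{\omega_0(E)}{\omega_0(\Delta)}\lesssim\frac{1+\kappa}{\log(1+1/\tau)} .
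\]
The last quantity tends to $0$ with $\tau$. Since $\omega_0$ satisfies the condition in Proposition \ref{prop:weights}(a), so does $\omega_1$. Thus $\omega_1\in A_\infty(d\sigma)$. By Proposition \ref{prop:measure}(b), the $L^q$ Dirichlet problem for $L_1$ is then solvable for all large $q$, and the last assertion of the theorem follows.
\end{proof}

\begin{rem}
Let $\bar\omega_i=\fint_{B_X}\omega_i^Z\,dZ$. Inequality \eqref{eq:log} holds for all Lipschitz $f>0$. With Jensen's inequality it gives $\int\log f\,d\bar\omega_0-\log\int f\,d\bar\omega_1\le C\kappa$. The supremum of the left side over $f$ is the relative entropy of $\bar\omega_0$ with respect to $\bar\omega_1$. This is the entropy bound mentioned in the introduction.
\end{rem}

\section{Proof of Lemma \ref{lem:convex}}\label{S:convex}

\subsection{The averaged Green's function}
Fix $X\in\Omega$ and set
\[
g(Y)=\fint_{B_X}G_0(Z,Y)\,dZ .
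\]
By Proposition \ref{prop:green}(c) for $L_0^*$, the function $g\ge0$ lies in $W_0^{1,2}(\Omega)\cap C(\overline\Omega)$, vanishes on $\partial\Omega$, and satisfies
\begin{equation}\label{eq:gdef}
\EE_0(w,g)=\fint_{B_X}w,\qquad w\in W^{1,2}_0(\Omega).
\end{equation}
We claim that for every $Y\in\Omega$,
\begin{equation}\label{eq:gest}
\sup_{2B_Y}g\lesssim\inf_{2B_Y}g,\qquad
\Big(\fint_{B_Y}|\nabla g|^2\Big)^{1/2}\lesssim\frac{g(Y)}{\delta(Y)} .
\end{equation}
If $4B_Y$ misses $B_X$, then $L_0^*g=0$ in $4B_Y$, and this is Proposition \ref{prop:solutions}(b). Otherwise $|X-Y|<\delta(X)/5$, so $\delta(Y)\approx\delta(X)$ and $2B_Y\subset B(X,\delta(X)/3)$. On the latter ball $g\approx\delta(X)^{2-n}$, by Proposition \ref{prop:green}(a). Also, \eqref{eq:gdef} with $w=g$ gives $\lambda_0\int_\Omega|\nabla g|^2\le\fint_{B_X}g\lesssim\delta(X)^{2-n}$. These two facts give \eqref{eq:gest} in this case too.

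\subsection{Integration by parts}
The function $u$ takes values in the compact interval $[\min f,\max f]$, on which $\Phi$ is smooth. Hence
\[
D=\int_\Omega g\,\Phi''(u)|\nabla u|^2<\infty .
\]
For the same reason, $w=\Phi(u)-P_0[\Phi(f)]$ belongs to $W^{1,2}(\Omega)\cap C(\overline\Omega)$. It vanishes on $\partial\Omega$, so $w\in W_0^{1,2}(\Omega)$.

For $t>0$ let $g_t=\max(g-t,0)$. This function has compact support in $\Omega$, satisfies $|\nabla g_t|\le|\nabla g|$, and tends to $g$ in $W^{1,2}_0(\Omega)$ as $t\to0$. Test the equation of $P_0[\Phi(f)]$ with $g_t$, and the equation of $u$ with $\Phi'(u)g_t$. Since $A_0=A_1-\EPS$, we get
\begin{align*}
\EE_0(w,g_t)&=\int_\Omega\Phi'(u)\,A_0\nabla u\cdot\nabla g_t\\
&=-\int_\Omega g_t\,\Phi''(u)\,A_1\nabla u\cdot\nabla u-\int_\Omega\Phi'(u)\,\EPS\nabla u\cdot\nabla g_t .
\end{align*}
All the integrals involved converge absolutely by \eqref{eq:r}, because $A_0,A_1\in L^r_{\rm loc}$ and $\nabla u,\nabla w\in L^{p_0}_{\rm loc}$. Use ellipticity and $\Phi''>0$, and let $t\to0$. By \eqref{eq:gdef} and the continuity of $\EE_0$,
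\begin{equation}\label{eq:ibp}
\fint_{B_X}w\le-\lambda_0D+J,\qquad\text{where}\quad J=\int_\Omega|\Phi'(u)|\,|\EPS|\,|\nabla u|\,|\nabla g| .
\end{equation}

\subsection{The error term}
The functions $|\Phi'|$ and $\Phi''$ are multiples of powers with exponents in $[-2,1]$. So by Harnack's inequality, $|\Phi'(u)|$ and $\Phi''(u)$ are comparable on $2B_Y$ to their values at $Y$, uniformly in $\Phi$. Apply H\"older's inequality with exponents $r$, $p_0$, $2$, followed by Proposition \ref{prop:solutions}(c) and \eqref{eq:gest}:
\begin{align*}
\fint_{B_Y}|\Phi'(u)|\,|\EPS|\,|\nabla u|\,|\nabla g|
&\lesssim|\Phi'(u(Y))|\,V(Y)^{1/2}\,g(Y)\Big(\fint_{2B_Y}|\nabla u|^2\Big)^{1/2}\\
&\lesssim\big(g(Y)V(Y)\Psi(u(Y))\big)^{1/2}\Big(\fint_{2B_Y}g\,\Phi''(u)|\nabla u|^2\Big)^{1/2}.
\end{align*}
Integrate in $Y$. By \eqref{eq:fubini} and the Cauchy--Schwarz inequality,
\[
J\le CD^{1/2}\Big(\int_\Omega gV\Psi(u)\Big)^{1/2}\le\lambda_0D+C\int_\Omega gV\Psi(u).
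\]
The last integral equals $\fint_{B_X}\GG[V\Psi(u)]$, by the definition of $g$. Inserting this in \eqref{eq:ibp} proves the lemma. \qed

\section{Proof of Lemma \ref{lem:potential}}\label{S:potential}

In this section constants may also depend on $p$ and $[\omega_0]_{B_p}$. Let $m=\|\mu'\|_{\CO}$, which we may assume finite, and let $d\nu=\delta V\,dY$. If $Z\in B_Y$, then $B_Y\subset B(Z,\delta(Z)/2)$ and the two radii are comparable. Hence $\delta(Y)^2V(Y)\lesssim\beta_r(Z)^2$. Taking $Z=Y$, and then averaging over $Z\in B_Y$ instead, we obtain
\begin{equation}\label{eq:V}
\|\nu\|_{\CO}\lesssim m,\qquad \delta(Y)^2V(Y)\lesssim m .
\end{equation}
We use nothing else about $V$, and \eqref{eq:V} persists when $V$ is cut off to a compact subset of $\Omega$. By monotone convergence we may therefore assume that $V$ is bounded. Then $\kappa<\infty$.

Fix $X\in\Omega$. For $f\in C(\partial\Omega)$ we have $|P_0f(X)|\le N[P_0f]$ on $\Delta_X$. Proposition \ref{prop:measure}(b) therefore gives $|P_0f(X)|\lesssim\sigma(\Delta_X)^{-1/p'}\|f\|_{L^{p'}(d\sigma)}$. By duality, $d\omega_0^X=k\,d\sigma$ with
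\begin{equation}\label{eq:kernel}
\|k\|_{L^p(d\sigma)}\lesssim\delta(X)^{-(n-1)/p'} .
\end{equation}
Let $Q\in\partial\Omega$ be a point nearest to $X$, and let $T=\Omega\cap B(Q,M\delta(X))$ with $M\ge2$ to be chosen.

\subsection{The far part}
The potential $\GG[V\chi_{\Omega\setminus T}]$ is an $L_0$-solution in $T$, vanishes on $\partial\Omega$, and takes values in $[0,\kappa]$. By Proposition \ref{prop:solutions}(d),
\[
\GG[V\chi_{\Omega\setminus T}](X)\le CM^{-\alpha}\kappa\le\kappa/2,
\]
once $M$ is fixed large enough, independently of $X$ and $V$.

\subsection{The near part}
If $|X-Y|<\delta(Y)/2$, then $\delta(Y)\approx\delta(X)$ and $|X-Y|<\delta(X)$. By \eqref{eq:V} and Proposition \ref{prop:green}(a), these points contribute to $\GG[V\chi_T](X)$ at most
\[
\frac{Cm}{\delta(X)^2}\int_{B(X,\delta(X))}|X-Y|^{2-n}\,dY\lesssim m .
\]
For all other $Y$, Proposition \ref{prop:green}(b) gives $G_0(X,Y)\lesssim\delta(Y)\fint_{\Delta_Y}k\,d\sigma$. By H\"older's inequality and \eqref{eq:embedding}, their contribution is at most a constant times
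\[
\int_T\Big(\fint_{\Delta_Y}k\,d\sigma\Big)d\nu(Y)\lesssim m^{1/p}\,\|k\|_{L^p(d\sigma)}\,\nu(T)^{1/p'}\lesssim m .
\]
The last step uses \eqref{eq:kernel} and $\nu(T)\lesssim m\,(M\delta(X))^{n-1}$.

Altogether $\GG[V](X)\le Cm+\kappa/2$. Taking the supremum over $X$ gives $\kappa\le2Cm$. \qed

\section{Proof of Theorem \ref{thm:small}}\label{S:small}

We first record a consequence of the maximum principle.

\begin{lemma}\label{lem:power}
Suppose $\kappa<\infty$. If $h\in C(\overline\Omega)$ is a positive $L_0$-solution and $0<\theta<1$, then
\[
\GG[Vh^\theta]\le\frac{\kappa}{1-\theta}\,h^\theta\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $t>0$, let $S\subset\Omega$ be compact, and put $U=\GG[V\chi_{S\cap\{h>t\}}]$. Then $U\le\kappa$, and $U$ is an $L_0$-solution in the open set $\Omega\cap\{h<t\}$. At each boundary point of this set either $U=0$ or $h=t$. So $U\le\kappa h/t$ on its boundary, and hence inside it. Letting $S$ increase to $\Omega$, we get $\GG[V\chi_{\{h>t\}}]\le\kappa\min(1,h/t)$ in $\Omega$. Therefore
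\[
\GG[Vh^\theta]=\int_0^\infty\theta t^{\theta-1}\GG[V\chi_{\{h>t\}}]\,dt
\le\kappa\int_0^\infty\theta t^{\theta-1}\min(1,h/t)\,dt=\frac{\kappa\,h^\theta}{1-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $q=p'$. By Propositions \ref{prop:weights}(b) and \ref{prop:measure}(b), there is $s\in(1,4]$ with $s<q$ such that the $L^{q/s}$ Dirichlet problem for $L_0$ is solvable. This $s$ depends only on the quantities allowed for $\gamma$. Put $a=\sqrt s\in(1,2]$.

Let $f>0$ be Lipschitz, and set
\[
u=P_1f,\qquad h=P_0[f^s],\qquad K=\sup_\Omega\frac{u^a}{h^{1/a}} .
\]
Since $u\le\max f$ and $h\ge\min f^s>0$, we have $K<\infty$. Jensen's inequality gives $P_0[f^a]\le h^{1/a}$. Lemma \ref{lem:power} with $\theta=1/a$ gives
\[
\GG[Vu^a]\le K\,\GG[Vh^{1/a}]\le a'\kappa K\,h^{1/a}.
\]
Insert both bounds in Lemma \ref{lem:convex} with $\Phi(t)=t^a$, and apply Harnack's inequality to $u$ and $h$. We find
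\[
u(X)^a\le C_1\big(1+(a')^2\kappa K\big)\,h(X)^{1/a},\qquad X\in\Omega .
\]
That is, $K\le C_1+C_1(a')^2\kappa K$. By Lemma \ref{lem:potential} we can choose $\gamma$ so that $\|\mu'\|_{\CO}\le\gamma$ forces $C_1(a')^2\kappa\le1/2$. Then $K\le2C_1$, and so
\begin{equation}\label{eq:pointwise}
|P_1f|^s\lesssim P_0[|f|^s]\qquad\text{in }\Omega .
\end{equation}
This extends to all $f\in C(\partial\Omega)$, because $|P_1f|\le P_1|f|$ and $|f|$ is a uniform limit of positive Lipschitz functions. Finally, \eqref{eq:pointwise} and the choice of $s$ give
\[
\|N[P_1f]\|_{L^q(d\sigma)}^s\lesssim\big\|N\big[P_0[|f|^s]\big]\big\|_{L^{q/s}(d\sigma)}\le C\|f\|_{L^q(d\sigma)}^s,
\]
with $C$ independent of $f$. The $L^q$ Dirichlet problem for $L_1$ is therefore solvable, and $\omega_1\in B_p(d\sigma)$ by Proposition \ref{prop:measure}(b).
\end{proof}

\end{document}
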